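\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\let\epsilon\varepsilon
\def\inv{^{-1}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\PSL{\mathsf{PSL}_2(\Z)}
\def\calB{\mathcal{B}}
\def\calF{\mathcal{F}}
\def\calW{\mathcal{W}}
\def\one{\mathbf{1}}
\def\g{\mathbf{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\title{Counting almost malnormal and non-parabolic subgroups\\ of the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a uniformly random finitely generated subgroup of the modular group $\PSL$ whose Stallings graph has $n$ vertices. We show that it is non-parabolic with probability asymptotic to $n^{-1/3}$, and almost malnormal with probability $n^{-n/12+o(n)}$. In both cases, the previous estimate was an upper bound $\O(n^{-\alpha})$ for every $\alpha<\frac16$.

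The first result comes from an exact formula. The second combines a random construction with an entropy argument, which shows that beyond a critical density, almost malnormality leaves very little freedom in the choice of a Stallings graph.
\end{abstract}

\section{Introduction}

The finite index subgroups of the modular group $\PSL=\langle a,b\mid a^2=b^3=1\rangle$ have been enumerated from many points of view. Bassino, Nicaud and Weil \cite{BNW-stat} extended this study to all finitely generated subgroups. Such a subgroup $H$ is encoded by a finite graph $\Gamma(H)$, its \emph{Stallings graph}, and the number of vertices of $\Gamma(H)$ is called the \emph{size} of $H$. There are $n^{n/6+o(n)}$ subgroups of size $n$, and a \emph{random} size $n$ subgroup is one drawn uniformly among them.

We are interested in two properties. A subgroup $H$ is \emph{non-parabolic} if it contains no conjugate of a non-trivial power of $ab$. It is \emph{almost malnormal} (resp.\ \emph{malnormal}) if $H\cap x\inv Hx$ is finite (resp.\ trivial) whenever $x\notin H$. Bassino, Nicaud and Weil proved that each of these properties has probability $\O(n^{-\alpha})$, for every $\alpha<\frac16$ \cite[Corollary 6.2 and Theorem 6.4]{BNW-silh}; see also the later version \cite{BNW-silh2}. We know of no better bound. We determine the actual rates of decay, which turn out to be very different from one another.

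\begin{theorem}\label{thm: parabolic}
The probability that a random size $n$ subgroup (resp.\ cyclically reduced subgroup) of $\PSL$ is non-parabolic is $(1+o(1))\,n^{-1/3}$.
\end{theorem}

\begin{theorem}\label{thm: malnormal}
The group $\PSL$ has $n^{n/12+o(n)}$ almost malnormal subgroups of size $n$. Thus a random size $n$ subgroup is almost malnormal with probability
$$n^{-n/12+o(n)}.$$
The same estimates hold for malnormal subgroups, and for free malnormal subgroups.
\end{theorem}

On a logarithmic scale, the number of almost malnormal subgroups is therefore the square root of the number of all subgroups. We also find that a typical almost malnormal subgroup of size $n$ has free rank close to $n/12$ (Corollary~\ref{cor: rank}), against $n/6$ for a typical subgroup \cite{BNW-stat}. We do not estimate the term $o(n)$ in Theorem~\ref{thm: malnormal}.

The constant $\frac1{12}$ has the following informal explanation. Join $m$ $b$-triangles along the edges of a cubic graph, and insert one isolated $b$-edge in each junction. This gives about $m^{m/2}$ graphs of size $n=6m$. In such a graph, about $2^{l/2}$ geodesic words with $l$ letters $b^{\pm1}$ can be read from a given vertex, out of about $2^l$. This is the threshold of the birthday paradox, above which one expects two different closed paths to carry the same label. The main difficulty is that we deal with events of probability $n^{-cn}$, so that it is not enough to understand \emph{typical} graphs above the threshold.

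Let us now situate these results and their proofs. Stallings graphs come from free groups \cite{Stallings}, where malnormality is read off the product of the graph with itself \cite{KM}. For subgroups of the free group of rank $r$, Bassino \emph{et al.} \cite{BMNVW} bound the probability of malnormality by $\O(n^{-r/2})$. That bound, like those of \cite{BNW-silh}, is obtained from the cycles of a single partial injection, while Theorem~\ref{thm: malnormal} requires taking all words into account.

Theorem~\ref{thm: parabolic} concerns the cycles of a product of random permutations. Such products were studied by means of characters by Gamburd \cite{Gamburd} and by Chmutov and Pittel \cite{CP}, and these results were applied to surfaces with boundary by Even-Zohar and Farber \cite{EF}. Here we need the exact order of a small probability. We express the absence of cycles by a determinant, so that only hook characters occur.

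For the lower bound in Theorem~\ref{thm: malnormal}, we count pairs of paths with the same label in a random graph. This kind of estimate is familiar from Gromov's density model, and a general version of it is the collision criterion of Bunina, Lee, Miasnikov and Muliarchyk \cite{BLMM} for random graphical groups. The upper bound is in the spirit of the container method \cite{BMS,ST}, although we use no container theorem. It borrows the pinning argument of Montanari \cite{Montanari} and of Raghavendra and Tan \cite{RT}, and Marton's coupling \cite{Marton}. Our use of minimal heavy chains is similar to the extraction of spread families in \cite{ALWZ}.

The paper is organized as follows. Section~\ref{sec: prelim} translates the two properties into properties of graphs and collects some counting estimates. Theorem~\ref{thm: parabolic} is proved in Section~\ref{sec: parabolic}. The lower and upper bounds in Theorem~\ref{thm: malnormal} are established in Sections~\ref{sec: lower} and~\ref{sec: upper}, respectively.

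\section{Preliminaries}\label{sec: prelim}

We write $[n]=\{1,\dots,n\}$. Logarithms are natural unless a base is indicated.

\subsection{Stallings graphs}

A finite graph with edges labeled $a$ or $b$ is \emph{admissible} if
\begin{itemize}
\item its $a$-edges are undirected and pairwise disjoint; those that are not loops are called \emph{isolated};
\item its $b$-edges are directed, and form pairwise disjoint loops, \emph{isolated} edges and directed triangles.
\end{itemize}
Crossing a $b$-edge backwards reads $b\inv$. A path is determined by its label together with either its first or its last vertex. An admissible graph is \emph{full} if each vertex is adjacent to both an $a$-edge and a $b$-edge. As in \cite{BNW-silh}, $k_2$ and $k_3$ denote the numbers of isolated $a$- and $b$-edges, and $\ell_2$ and $\ell_3$ the numbers of $a$- and $b$-loops.

The geodesic representatives of the elements of $\PSL$ are the \emph{alternating} words, in which $a$ alternates with letters in $\{b,b\inv\}$. The Stallings graph $\Gamma(H)$ is the part of the Schreier graph of $H$ spanned by the closed paths at the coset $H$ that have an alternating label. We use the following facts from \cite{BNW-stat}. The map $H\mapsto\Gamma(H)$ is a bijection from the finitely generated subgroups to the isomorphism classes of connected rooted admissible graphs in which every vertex other than the root is adjacent to both an $a$-edge and a $b$-edge. Such a graph of size $n$ has exactly $n!$ labelings by $[n]$. The subgroup $H$ is free if and only if $\Gamma(H)$ has no loop. It is called \emph{cyclically reduced} if $\Gamma(H)$ is full.

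A \emph{cyclic word} is an element of $(a\{b,b\inv\})^+$. An admissible graph is \emph{separated} if no cyclic word labels closed paths at two distinct vertices. This property is preserved when edges or vertices are deleted. An \emph{$ab$-cycle} is a closed path labeled by a positive power of $ab$. The next lemma is essentially in \cite[Section 6]{BNW-silh}.

\begin{lemma}\label{lem: characterization}
A finitely generated subgroup $H$ is non-parabolic if and only if $\Gamma(H)$ has no $ab$-cycle. It is almost malnormal if and only if $\Gamma(H)$ is separated.
\end{lemma}

\begin{proof}
A cyclic word $w$ labels a closed path at $Hg$ in the Schreier graph if and only if $gwg\inv\in H$. In that case the path lies in $\Gamma(H)$. Indeed, the geodesic representative of $gw^Ng\inv$ is obtained by boundedly many reductions at both ends of $w^N$, so for large $N$ it goes around this path. This gives the first assertion.

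The elements of infinite order are the conjugates of the cyclic words, and by Kurosh's theorem every infinite subgroup contains one. Since $H\cap x\inv Hx$ is the stabilizer of the two cosets $H$ and $Hx$, the subgroup $H$ fails to be almost malnormal exactly when some cyclic word fixes two distinct cosets.
\end{proof}

The \emph{nodes} of an admissible graph are its connected components once the $a$-edges are erased. Its \emph{node graph} is the multigraph whose vertices are the nodes and whose edges are the isolated $a$-edges. The free rank of $H$, that is, the number of infinite cyclic factors in its Kurosh decomposition, is the cycle rank of the node graph of $\Gamma(H)$.

Two distinct vertices of a node are joined by a unique letter $b^{\pm1}$. So in an admissible graph without loops, paths with an alternating label correspond to non-backtracking walks in the node graph. Moreover, each cycle of the node graph gives a closed path labeled by a cyclic word.

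Let $\Gamma^{(2)}$ be the graph whose vertices are the ordered pairs of distinct vertices of $\Gamma$, with an edge labeled $c$ from $(x,x')$ to $(y,y')$ whenever $\Gamma$ has edges labeled $c$ from $x$ to $y$ and from $x'$ to $y'$. If $\Gamma$ is admissible and loop-free, then so is $\Gamma^{(2)}$. The preceding paragraph therefore yields the following.

\begin{lemma}\label{lem: forest}
If $\Gamma$ is admissible, loop-free and separated, then the node graph of $\Gamma^{(2)}$ is a forest.
\end{lemma}

\subsection{Counting estimates}

The estimates in this subsection are variants of those in \cite{BNW-stat}. Let $t_2(n)$ and $t_3(n)$ be the numbers of ways to choose, respectively, the $a$-edges and the $b$-edges of a full graph on $[n]$, and let $g_n=t_2(n)t_3(n)/n!$. The exponential generating series of $t_2$ and $t_3$ are $\exp(z+z^2/2)$ and $\exp(z+z^2+z^3/3)$.

If $P$ is a polynomial with non-negative coefficients and $P'(0)>0$, the coefficients $f_n$ of $e^P$ satisfy $f_{n-1}/f_n\sim r_n$, where $r_nP'(r_n)=n$ (Hayman \cite{Hayman}, see also \cite[Chapter VIII]{FS}). Hence
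\begin{equation}\label{eq: ratios}
\frac{t_2(n)}{t_2(n-1)}\sim n^{1/2},\qquad \frac{t_3(n)}{t_3(n-1)}\sim n^{2/3},\qquad \frac{g_n}{g_{n-1}}\sim n^{1/6}.
\end{equation}

\begin{lemma}\label{lem: counting}
\begin{enumerate}
\item[(1)] For a uniformly random full graph on $[n]$, we have $\E k_3\sim n^{2/3}$ and $\E(\ell_2+\ell_3)=\O(n^{1/2})$. Moreover $\ell_2\le 4n^{1/2}$ and $\ell_3\le4n^{1/3}$ with probability $1-\O(1/n)$.
\item[(2)] $\sum_{1\le i\le n/2}g_ig_{n-i}=\O(n^{-1/6}g_n)$. In particular, a random full graph is connected with probability $1-\O(n^{-1/6})$.
\item[(3)] The number of size $n$ subgroups is $(1+o(1))\,ng_n=n^{n/6+o(n)}$. The proportion of them that are not cyclically reduced is $\O(n^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\E k_3=n(n-1)t_3(n-2)/t_3(n)$, and the $q$-th factorial moment of $\ell_i$ is $\frac{n!}{(n-q)!}\,t_i(n-q)/t_i(n)$. The expectations follow from \eqref{eq: ratios}. For $q=\lfloor n^{1/4}\rfloor$ and large $n$, this moment is at most $(\frac32n^{1/i})^q$. Markov's inequality gives $\P(\ell_i>4n^{1/i})\le2^{-q}$.

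(2) By \eqref{eq: ratios}, $g_ig_{n-i}/g_n=\O\bigl(1.03^i\binom ni^{-1/6}\bigr)$ uniformly for $i\le n/2$. We conclude using $\binom ni\ge\frac ni2^{i-1}$ and $2^{1/6}>1.03$.

(3) For $n\ge2$, a labeled Stallings graph is obtained in exactly one way from a connected full graph, either by choosing a root, or by deleting a loop and choosing its vertex as the root. By (1) and (2), these two cases account for $(1+o(1))\,ng_n$ and $\O(n^{1/2}g_n)$ subgroups, respectively. Finally, \eqref{eq: ratios} gives $g_n=n^{n/6+o(n)}$.
\end{proof}

\section{Non-parabolic subgroups}\label{sec: parabolic}

\subsection{An exact formula}

\begin{proposition}\label{prop: formula}
Fix the $b$-edges of a full graph on $[n]$, with $m$ triangles, $k_3$ isolated edges and $\ell_3$ loops. Let the $a$-edges be given by a uniformly random involution with $k_2$ transpositions and $\ell_2$ fixed points. Put
$$F_2(x)=(1-x^2)^{k_2}(1-x)^{\ell_2-1},\qquad F_3(x)=(1+x)(1-x^3)^m(1-x)^{\ell_3}.$$
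Then the probability that the graph has no $ab$-cycle is
$$\frac{k_3}{n}\sum_{j=0}^{n-1}(-1)^j\ \frac{[x^j]F_2\cdot[x^j]F_3}{\binom{n-1}{j}}.$$
\end{proposition}

\begin{proof}
Let $A$ and $B$ be the matrices of $a$ and $b$. Then $AB$ is the matrix of a partial injection, so $\det(I-AB)$ equals $1$ if there is no $ab$-cycle, and $0$ otherwise. The probability we want is thus
$$\E\det(I-AB)=\sum_j(-1)^j\tr\bigl(\E[\wedge^jA]\,\wedge^jB\bigr).$$
Let $\one$ be the all-ones vector and $U=\one^\perp$. We have an orthogonal decomposition $\wedge^j\mathbb C^n=\wedge^jU\oplus(\one\wedge\wedge^{j-1}U)$. Each $\wedge^jU$, $0\le j<n$, is an irreducible representation of the symmetric group. By Schur's lemma, the average over the conjugacy class of $A$ acts on it as the scalar
$$c_j=(-1)^j\,[x^j]F_2\Big/\binom{n-1}j,$$
since $F_2(x)=\det(I-xA|_U)$.

Let $B_U$ be the compression of $B$ to $U$, and put $D=\det(I-xB)$ and $D_U=\det(I-xB_U)$. The two diagonal blocks of $\wedge^jB$ have traces $(-1)^j[x^j]D_U$ and $(-1)^j[x^j](D-D_U)$. Therefore
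$$\E\det(I-AB)=\sum_{j=0}^{n-1}c_j\,[x^j]\Bigl(D_U+\frac{D-D_U}{x}\Bigr).$$
Now $D=(1-x^3)^m(1-x)^{\ell_3}$, and Cramer's rule gives
$$\frac{D_U}{D}=\frac1n\,\one^{\mathsf T}(I-xB)\inv\one=\frac1n\Bigl(\frac{n-2k_3}{1-x}+k_3(2+x)\Bigr).$$
It follows that $D_U+(D-D_U)/x=\frac{k_3}n(1+x)D=\frac{k_3}nF_3$.
\end{proof}

\subsection{Asymptotics: proof of Theorem~\ref{thm: parabolic}}

We first show that the term $j=0$ dominates in Proposition~\ref{prop: formula}. Suppose that $k_3\ge1$, $\ell_2\le4n^{1/2}$ and $\ell_3\le4n^{1/3}$, and let $N=n-1$. For $q=2,3$, the polynomial $F_q$ has degree at most $N$. It is a product of factors $1-x^q$ and of at most $\ell_q+1$ factors $1\pm x$.

For $0<j<N$, put $i=\min(j,N-j)$, $y=j/(N-j)$ and $E_j=(1+y)^Ny^{-j}$. Replacing all signs by $+$ and evaluating at $x=y^{1/q}$, we get
$$\bigl|[x^j]F_q\bigr|\le E_j^{1/q}\Bigl(\frac{1+y^{1/q}}{(1+y)^{1/q}}\Bigr)^{\ell_q+1}\le E_j^{1/q}\exp\bigl((\ell_q+1)(2i/N)^{1/q}\bigr)\le E_j^{1/q}e^{\O(\sqrt i)}.$$
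We also have $E_j\ge(N/i)^i$ and, by Stirling's formula, $\binom Nj\ge E_j/\sqrt{8i}$. So the term of index $j$ is bounded in absolute value by
$$\sqrt{8i}\;e^{\O(\sqrt i)}\,(i/N)^{i/6}\le\sqrt{8i}\;e^{\O(\sqrt i)}\,2^{-(i-1)/6}\,(i/N)^{1/6}.$$
These terms add up to $\O(n^{-1/6})$. The term $j=N$ vanishes unless $k_3=1$, in which case it is $\pm1$. Hence the probability in Proposition~\ref{prop: formula} is $\frac{k_3}n(1+\O(n^{-1/6}))+\O(1/n)$, and this also holds if $k_3=0$.

Let $n!\,u_n$ be the number of full graphs on $[n]$ with no $ab$-cycle. Averaging and using Lemma~\ref{lem: counting}(1), we find $u_n\sim n^{-1/3}g_n$. By Lemma~\ref{lem: counting}(2), the disconnected graphs contribute to $u_n$ at most
$$\sum_{1\le i\le n/2}u_iu_{n-i}=\O(n^{-1/3})\sum_{1\le i\le n/2}g_ig_{n-i}=\O(n^{-1/2}g_n).$$
So $(1+o(1))\,n^{-1/3}\cdot ng_n$ cyclically reduced subgroups of size $n$ are non-parabolic. Both statements of the theorem now follow from Lemma~\ref{lem: counting}(3), since $n^{-1/2}=o(n^{-1/3})$.\qed

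\section{Constructing many malnormal subgroups}\label{sec: lower}

\begin{proposition}\label{prop: lower}
There are at least $n^{n/12-o(n)}$ free malnormal subgroups of size $n$.
\end{proposition}

We draw a random graph just below the threshold described in the introduction, and we make it separated by deleting a small part of it.

\subsection{The random graph}

Fix small constants $\epsilon,\eta>0$, and let $m$ be the largest even integer such that $(6+3\epsilon)m<n$. A \emph{short link} is an isolated $b$-edge. A \emph{long link} consists of two isolated $b$-edges joined by an $a$-edge. In both cases, the \emph{ends} of the link are its two vertices without an $a$-edge.

Take $m$ $b$-triangles and $3m/2$ links, of which $\lfloor3\epsilon m/2\rfloor$ are long. We call these triangles and links \emph{pieces}. Orient the $b$-edges of the links independently and uniformly at random. Then join the $3m$ vertices of the triangles to the $3m$ ends by $a$-edges, following a uniformly random bijection. The result is a full loop-free graph $\Gamma$ with fewer than $n$ vertices. Viewing triangles as vertices and links as edges, we get a cubic multigraph $K$, which follows the configuration model.

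A \emph{doublet of length $l$} is a pair of paths with the same label $c_1ac_2\cdots ac_l$, where $c_i=b^{\pm1}$. It is \emph{clean} if neither path returns to a piece it has left, and no piece is visited by both paths. It is \emph{closing} if it is clean, but this condition fails once both paths are extended by an $a$-edge. Let $L=\lfloor\log^2m\rfloor$.

\begin{lemma}\label{lem: doublets}
There is $\lambda<1$, depending only on $\epsilon$, such that for $l\le L$ the expected numbers of clean and of closing doublets of length $l$ are $\O(m^2\lambda^l)$ and $\O(ml\lambda^l)$, respectively.
\end{lemma}

\begin{proof}
The inequality $\frac{1-\epsilon}2\kappa^{-2}+\frac\epsilon4\kappa^{-3}<1$ holds for $\kappa=2^{-1/2}$, hence also for some $\kappa<2^{-1/2}$, which we fix. Fix a label and two initial vertices, and reveal $\Gamma$ along the first path, then along the second. We stop if a letter cannot be read or if cleanness fails.

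Both letters $b^{\pm1}$ can be read in a triangle. The path then enters a new short link with probability at most $1-\epsilon+o(1)$, and can cross it with probability $\frac12$. It enters a new long link with probability at most $\epsilon+o(1)$, and can cross it with probability $\frac14$. Let $u_l$ be the largest conditional probability of reading $l$ further letters $b^{\pm1}$ cleanly, starting in a triangle. Then
$$u_l\le\Bigl(\frac{1-\epsilon}2+o(1)\Bigr)u_{l-2}+\Bigl(\frac\epsilon4+o(1)\Bigr)u_{l-3}\qquad(l\ge4),$$
so $u_l=\O(\kappa^l)$. Thus the doublet exists and is clean with probability $\O(\kappa^{2l})$. Summing over the $2^l$ labels and the initial vertices gives the first estimate, with $\lambda=2\kappa^2$.

The $a$-edge at the last vertex of either path is internal to a long link, or has not been revealed yet. For the doublet to be closing, one of at most two newly revealed edges must land in one of $\O(l)$ given pieces. This has conditional probability $\O(l/m)$.
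\end{proof}

Let $l_0\ge10$ be a constant. A \emph{defect} is a closing doublet of length between $l_0$ and $L$, a clean doublet of length $L$, or a cycle of $K$ with at most $100\,l_0$ edges. The expected number of such cycles is $\O(1)$. By Lemma~\ref{lem: doublets}, we can choose $l_0$ so that the expected number of defects is at most $\eta m/100$ for large $m$. For each defect, delete one link that it visits, and call the resulting graph $\Gamma'$.

\begin{lemma}\label{lem: separated}
The graph $\Gamma'$ is separated.
\end{lemma}

\begin{proof}
Suppose not. Then $\Gamma'$ has two bi-infinite paths with the same label $\cdots c_iac_{i+1}a\cdots$, which read $c_i$ from vertices $z_i\ne z'_i$. No window of $l_0$ consecutive indices gives a clean doublet, for we could extend it until it became closing or reached length $L$, and so obtain a defect in $\Gamma'$.

The node graph of $\Gamma'$ has no cycle of length at most $100\,l_0$, so neither path returns to a piece within $50\,l_0$ steps. Hence the two paths visit a common piece in every window. As they cross links entirely, there are $i,i'\in[0,l_0+1]$ and $k,k'\in[10l_0,11l_0+1]$ such that $z_i$ and $z'_{i'}$ lie in the same node, and so do $z_k$ and $z'_{k'}$. Again because there are no short cycles, the two walks between these nodes coincide. With $d=i-i'$, we get $z_x=z'_{x-d}$ and $c_x=c_{x-d}$ for $i<x<k$. In particular $0<|d|\le l_0+1$, and the label is $|d|$-periodic on an interval of at least $9l_0-2$ indices.

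Let $l\in[l_0,2l_0]$ be a multiple of $|d|$. Choose two consecutive windows of length $l$ in this interval. Shifting them by one if necessary, we may assume that on the first path, the $a$-edge between them is not internal to a link. The two corresponding portions of the first path then form a closing doublet in $\Gamma'$, a contradiction.
\end{proof}

\subsection{From graphs to subgroups: proof of Proposition~\ref{prop: lower}}

The multigraph $K$ is simple with probability $e^{-2}+o(1)$, and conditionally on this event it is a uniformly random cubic graph \cite{Bollobas-book}. By Bollob\'as \cite{Bollobas}, there is an absolute constant $c_0>0$ such that, with conditional probability $1-o(1)$, every set $S$ of at most $m/2$ vertices has at least $c_0|S|$ outgoing edges. So with probability at least $\frac1{10}$, the graph $K$ has this expansion property and there are at most $\eta m$ defects. We only consider such outcomes. In the rest of the proof, the constants in $\O(\eta m)$ are absolute.

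By expansion, what is left of $K$ after the deletions has a component containing all but $\O(\eta m)$ vertices. In this component $\sum(3-\deg)\le2\eta m$, and removing a vertex of degree $1$ lowers this sum by $1$. After at most $2\eta m$ such removals, we reach a connected graph of minimum degree at least $2$. Let $\Delta$ be the subgraph of $\Gamma$ induced by the surviving links and the triangle vertices adjacent to them. It is connected, full and loop-free, it is separated by Lemma~\ref{lem: separated}, and it contains all but $\O(\eta m)$ vertices of $\Gamma$.

Two outcomes give isomorphic graphs $\Gamma$ only if they differ by permuting and rotating triangles, and by permuting and reversing links. So the number of isomorphism classes of graphs $\Gamma$ that we obtain is at least
$$\frac{(3m)!}{10\;m!\,3^m\,(3m/2)!\,2^{3m/2}}=m^{m/2-o(m)}.$$
Given $\Delta$, we recover $\Gamma$ up to isomorphism by listing the neighbors of the missing vertices. Hence we obtain at least $m^{m/2-\O(\eta m)}$ pairwise non-isomorphic graphs $\Delta$.

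It remains to adjust the size. Complete an isolated $b$-edge of $\Delta$ into a triangle, using a new vertex $u_1$. Attach a path $u_1\cdots u_q$ whose edges are labeled alternately $a$ and $b$, starting with $a$, so as to reach $n$ vertices. Rooted at $u_q$, this is a loop-free Stallings graph, from which $\Delta$ can be recovered. A closed path labeled by a cyclic word cannot visit $u_q$, hence it cannot visit $u_{q-1},\dots,u_1$ either. The graph is therefore separated. The corresponding subgroup is free and almost malnormal, and hence malnormal.

Since $m=n/(6+3\epsilon)+\O(1)$ and $\epsilon,\eta$ are arbitrarily small, the proposition follows.\qed

\section{Almost malnormal subgroups are few}\label{sec: upper}

We prove the following refinement of the upper bound in Theorem~\ref{thm: malnormal}.

\begin{theorem}\label{thm: upper}
The number of almost malnormal subgroups of size $n$ whose Stallings graph has $v$ nodes and $q$ isolated $a$-edges is at most $n^{\min(q-v,\;v/5)+o(n)}$, uniformly in $q$ and $v$.
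\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm: malnormal}]
We have $\min(q-v,v/5)\le\frac16(q-v)+\frac56\cdot\frac v5=\frac q6\le\frac n{12}$. The result follows from Theorem~\ref{thm: upper}, Proposition~\ref{prop: lower} and Lemma~\ref{lem: counting}(3).
\end{proof}

\begin{corollary}\label{cor: rank}
If $r$ is the free rank of a uniformly random almost malnormal subgroup of size $n$, then $r/n$ tends to $\frac1{12}$ in probability.
\end{corollary}

\begin{proof}
We have $r=q-v+1$ and $v\le n/2-r+1$. So at most $n^{\min(r,\,(n-2r)/10)+o(n)}$ of these subgroups have free rank $r$. The function $\min(x,(1-2x)/10)$ attains its maximum $\frac1{12}$ only at $x=\frac1{12}$, and we conclude by Proposition~\ref{prop: lower}.
\end{proof}

\subsection{Reduction to two propositions}

The idea is that when $q$ exceeds $\frac65v$, some $a$-edges can be removed with almost no loss of information. The next definition describes how the endpoints of these edges should lie.

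Let $\Gamma_0$ be a loop-free admissible graph on $[n]$, and let $X$ be a set of at least $n/\log^2n$ vertices without $a$-edges. We say that $X$ is \emph{$(\epsilon,\beta)$-rich} in $\Gamma_0$ if there exist a number $\Lambda\in[n^\beta/4,n^\beta]$, a symmetric relation $\calB\subseteq X^2$, and a set $\calW$ of alternating words starting and ending with $b^{\pm1}$, with the following properties.
\begin{itemize}
\item[(C1)] To each $(x,y)\in\calB$ is assigned a word $w(x,y)\in\calW$ which labels a path from $x$ to $y$ in $\Gamma_0$, and $w(y,x)=w(x,y)\inv$.
\item[(C2)] $|\calW|\le\Lambda^{2-\epsilon}$, and each $x\in X$ is related to at most $\Lambda$ elements.
\item[(C3)] If $Y\subseteq X$ and $|Y|\ge|X|/\log n$, then $|\calB\cap Y^2|\ge|X|\,\Lambda/\log^{12}n$.
\end{itemize}
Let $s_0=\lfloor n/\log^2n\rfloor$. The two main ingredients of the proof of Theorem~\ref{thm: upper} are the following. They are established in Sections~\ref{sec: rich} and~\ref{sec: rigid}.

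\begin{proposition}\label{prop: rich}
Let $0<\delta\le\frac1{10}$ and $0<\beta\le\frac1{30}$, and let $n$ be large enough. Let $\Gamma$ be a loop-free separated admissible graph on $[n]$, with $v$ nodes and at least $(\frac65+4\delta)v$ $a$-edges. Then $\Gamma$ has a set $M$ of $s_0$ $a$-edges whose endpoints form a $(\delta,\beta)$-rich set in $\Gamma-M$.
\end{proposition}

\begin{proposition}\label{prop: rigid}
For all $\epsilon,h\in(0,1)$, there is $\beta\in(0,\frac1{30}]$ such that the following holds for $n$ large enough. If $X$ is $(\epsilon,\beta)$-rich in $\Gamma_0$, then there are at most $n^{h|X|}$ perfect matchings $M$ of $X$ such that the graph $\Gamma_0+M$, obtained by adding $M$ as $a$-edges, is separated.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: upper}]
Fix small $\delta,h>0$, and take $\beta$ from Proposition~\ref{prop: rigid} with $\epsilon=\delta$. Fix a loop-free configuration of $b$-edges on $[n]$ with $v$ nodes; note that $v\ge n/3$. Let $A(q)$ be the number of ways to add $q$ isolated $a$-edges so as to get a separated graph. Clearly $A(q)\le2^nn^q$. If $q\ge(\frac65+4\delta)v$, the two propositions give
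$$A(q)\le\binom n{2s_0}n^{2hs_0}A(q-s_0)\le n^{3hs_0}A(q-s_0).$$
Iterating at most $n/(2s_0)$ times, we find $A(q)\le2^nn^{\min(q,\,6v/5)+4\delta n+3hn/2}$. As $\delta$ and $h$ are arbitrary, $A(q)\le n^{\min(q,\,6v/5)+o(n)}$.

The number of configurations of $b$-edges considered above is
$$\frac{n!}{v!}\,[z^n]\Bigl(z+z^2+\frac{z^3}3\Bigr)^v\le\frac{n!\,3^v}{v!}\le n!\;n^{-v+o(n)}.$$
A labeled Stallings graph is determined by its edges that are not loops, together with at most $n4^n$ choices for its root and its loops. Dividing by the number $n!$ of labelings gives the result.
\end{proof}

\subsection{Finding a rich set: proof of Proposition~\ref{prop: rich}}\label{sec: rich}

In this subsection, implicit constants may depend on $\delta$ and $\beta$. Put $t=\lfloor\frac\beta2\log_2n\rfloor-1$ and $\Lambda=4^{t+1}$.

\paragraph{A dense cubic graph.}
Let $\theta=\frac65+\delta$, and choose a subgraph $(V,E)$ of the node graph of $\Gamma$ that maximizes $|E|-\theta|V|$. The maximum is at least $3\delta v\ge\delta n$. By maximality, every node of this subgraph has degree $2$ or $3$, and no component is a cycle. Moreover, a path of $l$ edges whose inner nodes have degree $2$ satisfies $l\ge\theta(l-1)$, that is, $l\le5$.

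Suppressing the nodes of degree $2$, we get a cubic multigraph $K$ with $3\mu$ edges, where $\mu=|E|-|V|\ge\delta n$. Each edge of $K$ has a \emph{length} between $1$ and $5$, namely the number of $a$-edges it represents. Since $|E|\ge\theta(|E|-\mu)$, the average length is at most
$$\frac{\theta}{3(\theta-1)}\le2-5\delta.$$
We call \emph{darts} the $6\mu\le n$ oriented edges of $K$, and write $\bar d$ for the reverse of the dart $d$. A \emph{walk} is a non-backtracking sequence of darts. Each dart has two possible successors and two possible predecessors.

\paragraph{Edges with many short walks on both sides.}
Let $f(d)$ be the average total length of $d_1,\dots,d_t$ over the $2^t$ walks $(d,d_1,\dots,d_t)$. Let $Pf(d)$ be the average of $f$ over the two successors of $d$. Then $0\le f\le5t$ and $|Pf-f|\le5$, and the mean of $f$ is at most $(2-5\delta)t$.

If $d_1,d_2,d_3$ are the darts leaving a vertex, then $Pf(\bar d_1)=\frac12(f(d_2)+f(d_3))$, and similarly for the other two. Expanding the squares at each vertex gives
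$$\sum_d\bigl(f(d)-Pf(\bar d)\bigr)^2=3\sum_d\bigl(f(d)^2-Pf(d)^2\bigr)=\O(t\mu).$$
So $|f(d)-f(\bar d)|\le\delta t$ for all but a proportion $\O(1/t)$ of the darts. By Markov's inequality, $f(d)\le(2-4\delta)t$ for a proportion at least $\delta/2$ of the darts. Therefore a proportion at least $\delta/4$ of the edges have both their darts satisfying $f\le(2-3\delta)t$. Call these edges \emph{good}.

Say that a walk $(d_0,\dots,d_t)$ is \emph{short} if $d_1,\dots,d_t$ have total length at most $(2-2\delta)t$. By Markov's inequality again, each dart of a good edge starts at least $\frac\delta22^t$ short walks.

\paragraph{Choosing $M$.}
A cycle of $K$ with at most $4t+4$ edges gives a closed path in $\Gamma$, labeled by a cyclic word with at most $20t+20$ letters $a$. Since $\Gamma$ is separated, this word determines the cycle. There are therefore $\O(2^{20t})$ such cycles, and $\O(t2^{22t})=o(n)$ edges lie within distance $2t+2$ of one of them. We no longer count these edges as good. Then a walk of at most $2t+2$ darts starting on a good edge repeats no edge, and it is determined by its first and last darts.

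The number of good edges is still at least a constant times $n$. Choose $2s_0$ of them uniformly at random. Given that an edge is chosen, a fixed walk $(d_0,\dots,d_t)$ starting on it meets another chosen edge with probability $\O(ts_0/n)=o(1)$. So for some choice, at least half of the chosen edges have the following property: from each of their two darts, at most $\frac\delta42^t$ such walks meet another chosen edge. We \emph{mark} $s_0$ of these edges. Then each marked dart $d_0$ starts at least $\frac\delta42^t$ short walks in which $d_1,\dots,d_t$ are unmarked. We call these walks \emph{useful}.

Let $M$ consist of one $a$-edge from each marked edge, and let $X$ be the set of their endpoints. For a marked dart $d$, let $x(d)$ be the endpoint of the corresponding $a$-edge which is on the side of the head of $d$. This is a bijection from the marked darts to $X$.

Consider a walk $(d_0,\dots,d_k)$ with $1\le k\le2t+1$, in which $d_0$ and $d_k$ are marked, and the other darts are unmarked and have total length at most $(4-4\delta)t$. It gives a path in $\Gamma-M$ from $x(d_0)$ to $x(\bar d_k)$, whose label is alternating, and starts and ends with $b^{\pm1}$. Let $\calB$ be the set of these pairs of vertices and $\calW$ the set of these labels. Each pair comes from a single walk, so (C1) holds. At most $\Lambda$ such walks start at a given dart, and $|\calW|=\O(2^{(4-4\delta)t})$. So (C2) holds with $\epsilon=\delta$.

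\paragraph{Verification of (C3).}
Let $Y\subseteq X$ with $|Y|\ge|X|/\log n\ge n/\log^3n$. At least $\frac\delta42^t|Y|$ useful walks start at a dart $d_0$ with $x(d_0)\in Y$. By the Cauchy--Schwarz inequality, at least $\frac{\delta^2}{16}4^tn/\log^6n$ ordered pairs $(d_0,\dots,d_t)$, $(d'_0,\dots,d'_t)$ of these walks satisfy $d_t=d'_t$.

Choose $i_0$ such that $\log^7n\le2^{i_0}<2\log^7n$. At most $n\,2^{i_0}4^{t-i_0}\le4^tn/\log^7n$ pairs share their last $i_0+1$ darts, and we discard them. For any other pair, let $i\ge t-i_0$ be the last index such that $d_i\ne d'_i$. Then $(d_0,\dots,d_i,\bar d'_i,\dots,\bar d'_0)$ is a walk showing that $(x(d_0),x(d'_0))\in\calB\cap Y^2$, and it arises from at most $2^{i_0}$ pairs. Thus $|\calB\cap Y^2|$ is at least a constant times $4^tn/\log^{13}n$. For large $n$, this exceeds $|X|\Lambda/\log^{12}n=\O(4^tn/\log^{14}n)$.\qed

\subsection{Rich sets have few completions: proof of Proposition~\ref{prop: rigid}}\label{sec: rigid}

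Let $N=|X|$ and let $\calF$ be the set of matchings to be counted. We assume that $|\calF|>n^{hN}$ and derive a contradiction. We use the constants
$$c=\lceil8/\epsilon\rceil,\qquad\beta=\frac h{32(c+1)},\qquad j=\lceil5/(\epsilon\beta)\rceil,$$
on which implicit constants may depend, and the parameters
$$\sigma=\lceil N\Lambda^{-\epsilon/8}\rceil,\qquad\tau=\sigma/N,\qquad s=2j\sigma,\qquad\theta=\Lambda^{-2+\epsilon/2}.$$

The strategy is as follows. We first replace a sample of edges from a random element of $\calF$ by an independent sample, up to a few errors. We then build a measure on pairs of paths with the same label, which is well spread over the possible edges. Finally, we show that too many of these pairs occur in the sample for Lemma~\ref{lem: forest} to hold.

\subsubsection{An almost independent sample}

\begin{lemma}\label{lem: sample}
There are a symmetric stochastic matrix $p_0$ indexed by $X$, and a number $\eta=\O(\Lambda^{-\epsilon/8}\log n)$, with the following properties.
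\begin{enumerate}
\item[(1)] The entries of $p_0$ that are at most $n^{-h/8}$ add up to at least $hN/10$.
\item[(2)] On a suitable probability space, there are independent pairs $\tilde e_1,\dots,\tilde e_s\in X^2$ with distribution $p_0/N$, and a random set of \emph{discarded} indices, such that each index is discarded with probability at most $\sqrt\eta$, and the $\tilde e_k$ whose index is not discarded are all edges of one element of $\calF$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\mathsf H$ for entropy and $\mathsf I$ for mutual information. Let $M$ be uniform in $\calF$, let $\xi_1,\xi_2,\dots$ be uniform in $X$, all independent, and put $e_i=(\xi_i,M(\xi_i))$. The quantity
$$H_q=\frac1N\sum_{x\in X}\mathsf H\bigl(M(x)\mid e_1,\dots,e_q\bigr)$$
is non-increasing in $q$ and at most $\log n$. Since $hN\log n<\mathsf H(M)\le q\log n+NH_q$, we have $H_q\ge\frac h2\log n$ for $q\le hN/2$. Let $Q=\lfloor hN/(2s)\rfloor$. For some $q\in\{0,s,\dots,(Q-1)s\}$, we have
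$$\mathsf I\bigl(e_{q+s+1};\,e_{q+1},\dots,e_{q+s}\mid e_1,\dots,e_q\bigr)=H_q-H_{q+s}\le\frac{\log n}Q.$$

Both $H_q$ and this mutual information are averages over the values of $(e_1,\dots,e_q)$. The term averaged in $H_q$ is at least $\frac h4\log n$ with probability at least $h/4$. The term averaged in the mutual information exceeds $\eta=8\log n/(hQ)$ with probability at most $h/8$. We fix a value for which the former is at least $\frac h4\log n$ and the latter is at most $\eta$, and we condition on it from now on. Put $p_0(x,y)=\P(M(x)=y)$.

Let $\alpha N$ be the sum in (1). By concavity of the logarithm,
$$\frac h4\log n\le\frac1N\sum_{x,y}p_0(x,y)\log\frac1{p_0(x,y)}\le\frac h8\log n+\alpha\log\frac N\alpha.$$
Hence $\alpha\ge h/10$ for large $n$.

The variables $e_{q+1},e_{q+2},\dots$ are exchangeable, and each has distribution $p_0/N$. So $\mathsf I(e_{q+k};e_{q+1},\dots,e_{q+k-1})\le\eta$ for all $k\le s$. For $k=1,\dots,s$ in turn, couple the conditional law of $e_{q+k}$, given its predecessors, optimally with a variable $\tilde e_k$ of law $p_0/N$. Then the $\tilde e_k$ are independent. By the Pinsker and Jensen inequalities, $\P(\tilde e_k\ne e_{q+k})\le\sqrt\eta$. We discard $k$ when $\tilde e_k\ne e_{q+k}$.
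\end{proof}

\subsubsection{A well spread measure on pairs of paths}

Let $p$ be obtained from $p_0$ by replacing the entries larger than $n^{-h/8}$ with $0$. Let $B$ be the matrix with entry $1/\Lambda$ on $\calB$ and $0$ elsewhere. Both matrices are symmetric, and their row sums are at most $1$. We write $p(x,Y)=\sum_{y\in Y}p(x,y)$, and similarly for $p(Y,Y)$ and for $B$.

A \emph{chain of length $t$} is a sequence $\gamma=((x_1,y_1),\dots,(x_t,y_t))$ of pairs in $X^2$ whose \emph{weight}
$$\wt(\gamma)=\prod_{i=1}^tp(x_i,y_i)\prod_{i=1}^{t-1}B(y_i,x_{i+1})$$
is positive. Its \emph{signature} is $(x_1,w_1,\dots,w_{t-1},y_t)$, where $w_i=w(y_i,x_{i+1})$. Let $R(\omega)$ be the total weight of the chains with signature $\omega$. A chain of length $t$ and signature $\omega$ is \emph{heavy} if $R(\omega)\ge\theta^t$. It is \emph{minimal} if it is heavy, and none of its proper factors (non-empty blocks of consecutive pairs) is heavy.

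\begin{lemma}\label{lem: minimal}
For some $t$ with $2c+2\le t\le j$, the minimal chains of length $t$ have total weight at least $Nn^{-o(1)}$.
\end{lemma}

\begin{proof}
Starting from $Y=X$, remove one by one any $x\in Y$ such that $p(x,Y)<h/100$ or $B(x,Y)<1/(3\log^{12}n)$. The set $Z$ of the points removed for the second reason satisfies $B(Z,Z)\le\frac23N/\log^{12}n$. So $|Z|<N/\log n$, by (C3). When the process stops,
$$|Y|\ge p(Y,Y)\ge\frac{hN}{10}-\frac{hN}{50}-\frac{2N}{\log n}\ge\frac{hN}{20}.$$
Considering only chains within $Y$, we see that the chains of length $j$ have total weight at least $\frac{hN}{20}\bigl(h/(300\log^{12}n)\bigr)^j=Nn^{-o(1)}$. Those that are not heavy have total weight at most
$$N^2(|\calW|\theta)^j\le N^2\Lambda^{-\epsilon j/2}\le1.$$

Every heavy chain has a minimal factor. The chains having a given factor at a given position have total weight at most the weight of that factor. So for some $t\le j$, the minimal chains of length $t$ have total weight at least $Nn^{-o(1)}$.

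Finally, $R(\omega)\le n^{-h/8}$ for every $\omega$, since the last factor in the weight of a chain is an entry of $p$. As $\theta\ge n^{-2\beta}$, a heavy chain has length at least $h/(16\beta)=2c+2$.
\end{proof}

We fix such a $t$. A \emph{twin} is a pair $\g=(\gamma,\gamma')$ of minimal chains of length $t$ with the same signature $\omega$. We give it the measure
$$\nu(\g)=\frac{\wt(\gamma)\wt(\gamma')}{N\,R(\omega)}.$$
Let $R^*(\omega)\le R(\omega)$ be the total weight of the minimal chains with signature $\omega$. The total measure is $|\nu|=\frac1N\sum_\omega R^*(\omega)^2/R(\omega)$, where $\omega$ runs over signatures of chains of length $t$. Since $\sum_\omega R(\omega)\le N$, the Cauchy--Schwarz inequality and Lemma~\ref{lem: minimal} give
\begin{equation}\label{eq: total}
n^{-o(1)}\le|\nu|\le1.
\end{equation}

The \emph{slots} are the positions $2,\dots,t-1$ in the first chain, and the same positions in the second chain. We write $\g_u\in X^2$ for the pair of $\g$ in slot $u$. The \emph{origin} of $\g$ is $(y_1,y'_1)$. Let
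$$\rho(y,y')=\frac1N\sum_xp(x,y)\,p(x,y'),\qquad\text{so that}\quad\sum_{y,y'}\rho(y,y')\le1.$$

\begin{lemma}\label{lem: spread}
Let $S$ be a set of slots, let $e_u\in X^2$ for each $u\in S$, and let $z\in X^2$. Then
\begin{align}
\nu\bigl(\g_u=e_u\text{ for all }u\in S\bigr)&\le\frac1N\,\Lambda^{-\frac\epsilon4(|S|-1)}\prod_{u\in S}p(e_u)\qquad\text{if }S\ne\emptyset,\label{eq: spread1}\\
\nu\bigl(\text{origin }z\text{, and }\g_u=e_u\text{ for all }u\in S\bigr)&\le\rho(z)\,\Lambda^{1-\frac\epsilon4|S|}\prod_{u\in S}p(e_u).\label{eq: spread2}
\end{align}
\end{lemma}

\begin{proof}
We start with two bounds on a single chain of length $t$. Let $J\subseteq[t]$ be non-empty, and prescribe a pair $e_i$ at each position $i\in J$. Between two consecutive prescribed pairs, we sum over a product of matrices $p$ and $B$ that ends with $B$. The entries of such a product are at most $1/\Lambda$. So the chains with these pairs have total weight at most
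\begin{equation}\label{eq: first chain}
\Lambda^{1-|J|}\prod_{i\in J}p(e_i).
\end{equation}

Now fix also a signature $\omega$, and consider only minimal chains. Let $\partial J$ be the number of $i\in[t-1]$ such that $i\in J$ or $i+1\in J$. Each maximal interval of $[t]\setminus J$ carries a proper factor. The signature of this factor is determined by $\omega$ and the $e_i$, because a path in $\Gamma_0$ is determined by its label and one of its ends. By minimality, the total weight of the possible factors on an interval of length $l$ is less than $\theta^l$. So the minimal chains with signature $\omega$ and these pairs have total weight at most $\theta^{t-|J|}\Lambda^{-\partial J}\prod_{i\in J} p(e_i)$. If there is any, then $R(\omega)\ge\theta^t$, and their total weight divided by $R(\omega)$ is at most
\begin{equation}\label{eq: second chain}
\Lambda^{(2-\epsilon/2)|J|-\partial J}\prod_{i\in J}p(e_i).
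\end{equation}

Let $J$ and $J'$ be the positions of $S$ in the two chains. By symmetry, we may assume $|J|\ge|J'|$, and then
$$-|J|+\Bigl(1-\frac\epsilon2\Bigr)|J'|\le-\frac\epsilon4|S|.$$
To bound the measure of a set of twins, we first sum over $\gamma'$ for a fixed $\gamma$, and then over $\gamma$. If $J'=\emptyset$, \eqref{eq: spread1} follows from \eqref{eq: first chain} alone. Otherwise $\partial J'\ge|J'|+1$, since $J'$ contains neither $1$ nor $t$. Multiplying \eqref{eq: first chain} for $J$ by \eqref{eq: second chain} for $J'$ gives an exponent of $\Lambda$ which is at most $-|J|+(1-\epsilon/2)|J'|$, and \eqref{eq: spread1} follows.

For \eqref{eq: spread2}, write $z=(y,y')$ and fix the common first vertex $x$ of the two chains. Apply \eqref{eq: first chain} to $J\cup\{1\}$ and \eqref{eq: second chain} to $J'\cup\{1\}$, with first pairs $(x,y)$ and $(x,y')$. Since $\partial(J'\cup\{1\})\ge|J'|+1$, the exponent of $\Lambda$ is at most $-|J|+(1-\epsilon/2)(|J'|+1)\le1-\frac\epsilon4|S|$. Summing over $x$ yields \eqref{eq: spread2}.
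\end{proof}

\subsubsection{Occurrences of twins in the sample}

We assign to the slots $u$ pairwise disjoint sets $K_u\subseteq[s]$, each of $\sigma$ indices. An \emph{occurrence} of a twin $\g$ is a choice of $k_u\in K_u$ for every slot $u$, such that $\tilde e_{k_u}=\g_u$. We give it the \emph{mass}
$$\nu(\g)\Big/\prod_u\tau p(\g_u).$$
As the $\tilde e_k$ are independent and $\sigma\,\P(\tilde e_k=\g_u)=\tau p(\g_u)$, the expected total mass of the occurrences of $\g$ is $\nu(\g)$.

Similarly, let $\g$ and $\g^*$ be twins and let $S$ be a set of slots. Consider the pairs made of an occurrence of $\g$ and an occurrence of $\g^*$ whose indices agree exactly on $S$. There are none unless $\g$ and $\g^*$ agree on $S$. In that case, the sum of the products of their masses has expectation at most
\begin{equation}\label{eq: second moment}
\nu(\g)\,\nu(\g^*)\Big/\prod_{u\in S}\tau p(\g_u).
\end{equation}
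We now split the occurrences into three classes, and show that each has small expected mass.

\paragraph{Occurrences whose origin is on the diagonal.}
By \eqref{eq: spread2} with $S=\emptyset$, their expected mass is at most $\Lambda\sum_y\rho(y,y)\le\Lambda n^{-h/8}\le n^{-h/16}$.

\paragraph{Occurrences using a discarded index.}
For $k\in K_u$, let $Z_k$ be the total mass of the occurrences with $k_u=k$. There are at most $4^t$ sets of slots, and $\tau\ge\Lambda^{-\epsilon/8}$. So \eqref{eq: second moment} and \eqref{eq: spread1} give
$$\E\sum_{k\in K_u}Z_k^2\le\sum_{S\ni u}\frac1N\,\Lambda^{-\frac\epsilon4(|S|-1)}\tau^{-|S|}\le\frac{4^t}\sigma.$$
The expected number of discarded indices in $K_u$ is at most $\sigma\sqrt\eta$. By the Cauchy--Schwarz inequality, the sum of $Z_k$ over these indices has expectation at most $2^t\eta^{1/4}$. Summing over the slots, this class has expected mass $\O(\eta^{1/4})$.

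\paragraph{The remaining occurrences.}
Let $M'$ be the set of the edges $\tilde e_k$ whose index is not discarded. By Lemma~\ref{lem: sample}, $\Gamma=\Gamma_0+M'$ is separated. By Lemma~\ref{lem: forest}, the node graph of $\Gamma^{(2)}$ is a forest. We choose a root in each of its trees.

For a remaining occurrence, the word $w_1aw_2\cdots aw_{t-1}$ labels paths in $\Gamma$ from the distinct vertices $y_1$ and $y'_1$. It thus labels a path in $\Gamma^{(2)}$, and gives a non-backtracking walk in the forest. Such a walk first moves towards the root, and then away from it. Exactly $t-2\ge2c$ of its edges have their coordinates in $M'$, namely those given by the slots. So either the first $c$ of these edges are crossed towards the root, or the last $c$ are crossed away from it. Reversing chains preserves weights and minimality, and exchanges the two cases. It is therefore enough to estimate the mass of the first case.

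Let $T$ be the set of the $2c$ slots at positions $2,\dots,c+1$. The \emph{prefix} of an occurrence is $\phi=(z,(\g_u)_{u\in T})$, where $z$ is its origin. Let $Z_\phi$ be the total mass of all occurrences with prefix $\phi$. There is only one walk from the node of $z$ to the root. So once $\Gamma$ is given, the prefix of an occurrence in the first case is determined by its origin. The mass of the first case is consequently at most
$$\sum_z\ \max_{\phi=(z,\cdot)}Z_\phi\le\Bigl(\sum_z\rho(z)\Bigr)^{1/2}\Bigl(\sum_{\phi=(z,\cdot)}\frac{Z_\phi^2}{\rho(z)}\Bigr)^{1/2},$$
where only the $z$ with $\rho(z)>0$ are considered. Apply \eqref{eq: second moment}, and then \eqref{eq: spread2} to the set $S\cup T$. As the entries of $p$ are at most $1$, we get
$$\E\sum_{\phi=(z,\cdot)}\frac{Z_\phi^2}{\rho(z)}\le\sum_S\Lambda^{1-\frac\epsilon4|S\cup T|}\,\tau^{-|S|}\le4^t\Lambda^{1-\frac\epsilon8|T|}\le\frac{4^t}\Lambda.$$
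So the remaining occurrences have expected mass $\O(\Lambda^{-1/2})$.

\medskip

Adding the three contributions, we obtain
$$|\nu|\le n^{-h/16}+\O(\eta^{1/4})+\O(\Lambda^{-1/2}).$$
The right-hand side is bounded by a fixed negative power of $n$, which contradicts \eqref{eq: total} when $n$ is large. This proves Proposition~\ref{prop: rigid}, and completes the proof of Theorem~\ref{thm: malnormal}.\qed

\end{document}
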